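\documentclass[11pt]{amsart}

\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\TGA}{TGA}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\newcommand{\bfA}{\mathbf A}
\newcommand{\bfC}{\mathbf C}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfQ}{\mathbf Q}
\newcommand{\bfR}{\mathbf R}
\newcommand{\bfZ}{\mathbf Z}
\newcommand{\bfm}{\mathbf m}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\frakt}{\mathfrak t}
\newcommand{\frakP}{\mathfrak P}
\newcommand{\Far}{F_{\mathrm{ar}}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}

\numberwithin{equation}{section}

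\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\title{Truncated prisms and areas of totally geodesic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix finitely many areas of totally geodesic surfaces in an arithmetic hyperbolic $3$--orbifold. A theorem of Linowitz, McReynolds and Miller states that $\gg V^{2/3}$ commensurability classes of hyperbolic $3$--orbifolds have a member of volume less than $V$ in which all of these areas occur. We give a short proof by gluing truncated prisms, and find that the number of classes is infinite once $V$ exceeds an explicit bound. Almost all of our orbifolds are non-arithmetic. We show that such orbifolds are needed: the number of arithmetic classes is always $\gg V^{2/3}/\log V$, but it can be $o(V^{2/3})$.
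\end{abstract}

\maketitle

\section{Introduction}

The \emph{totally geodesic area set} $\TGA(M)$ of a finite volume hyperbolic $3$--orbifold $M$ records the areas of its immersed, finite area, totally geodesic surfaces. One would like to know how much of $M$ can be recovered from it. For closed geodesics, Chinburg--Hamilton--Long--Reid \cite{CHLR} recovered the commensurability class of an arithmetic manifold from the set of lengths, while Futer--Millichap \cite{FM} found non-commensurable manifolds whose length spectra share a long initial segment. For surfaces, McReynolds--Reid \cite{McR} recovered the commensurability class of an arithmetic manifold from the isometry types of its totally geodesic surfaces, provided it has some.

Linowitz--McReynolds--Miller \cite{LMM} introduced $\TGA(M)$ and asked how many commensurability classes can share a finite part of it. Given $A_1,\dots,A_s$, write $F(V)$ for the number of commensurability classes of hyperbolic $3$--orbifolds that have a member $M'$ with $A_1,\dots,A_s\in\TGA(M')$ and $\vol(M')<V$. Their main theorem is a lower bound for $F(V)$. We deduce it from the following statement.

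\begin{theorem}\label{theorem:main}
Let $A_1,\dots,A_s$ be coareas of Fuchsian groups and set $V_0=90s+72+6\sum_i A_i$. There are infinitely many pairwise non-commensurable closed hyperbolic $3$--orbifolds $M'$ with $A_1,\dots,A_s\in\TGA(M')$ and $\vol(M')<V_0$.
\end{theorem}

\noindent Thus $F(V)=\infty$ for all $V\geq V_0$, and the theorem of Linowitz--McReynolds--Miller follows at once.

\begin{cor}[{\cite[Thm 1.1]{LMM}}]\label{cor:LMM}
If $M$ is an arithmetic hyperbolic $3$--orbifold and $A_1,\dots,A_s\in\TGA(M)$, then $F(V)\gg V^{2/3}/\vol(M)^{16}$ for large $V$, with a constant that depends only on $\{A_1,\dots,A_s\}$.
\end{cor}

The argument in \cite{LMM}, which is the only earlier one we know, uses Borel's classification of maximal arithmetic lattices, his volume formula, bounds for class numbers and discriminants, and an asymptotic count of quadratic extensions. Ours is contained in \S\S\ref{section:background}--\ref{section:main}. We write down one prism for each area, attach these prisms to one more, and let a dihedral angle $\pi/n$ tend to zero. The devices are classical. Prisms with a varying angle $\pi/n$ go back to Makarov \cite{Makarov}, and their commensurability is studied by Dotti--Drewitz--Kellerhals \cite{DDK}; see also \cite[\S 4]{DSV} for a recent family of Coxeter polyhedra of this kind. Gluing along orthogonal faces is the garland construction of Makarov and Vinberg (see \cite{Vinberg} and \cite[\S 4]{BDR}). The whole family may be viewed as an explicit instance of Thurston's orbifold Dehn filling.

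The definition of $F(V)$ in \cite{LMM} does not require $M'$ to be arithmetic. The construction there is arithmetic, however, and it is natural to read the theorem as a bound for the number $\Far(V)$ of arithmetic classes counted by $F(V)$. On that reading the statement is false.

\begin{theorem}\label{theorem:upper}
There is an arithmetic hyperbolic $3$--orbifold $M$ with $\pi/21,\,4\pi/21\in\TGA(M)$. For this pair of areas, $\Far(V)\ll V^{2/3}/(\log V)^{1/5}$ for large $V$.
\end{theorem}

So every proof of Corollary \ref{cor:LMM} must count non-arithmetic orbifolds. Remark \ref{rmk:gap} locates the step of \cite{LMM} that is affected. Our last result shows that the arithmetic bound does hold up to a logarithm. In particular, it recovers the assertion \cite[Cor 1.2]{LMM} that infinitely many arithmetic classes share the given areas.

\begin{theorem}\label{theorem:lower}
If $M$ is an arithmetic hyperbolic $3$--orbifold and $A_1,\dots,A_s\in\TGA(M)$, then $\Far(V)\gg V^{2/3}/\log V$ for large $V$, with a constant that depends only on $\{A_1,\dots,A_s\}$.
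\end{theorem}

Theorems \ref{theorem:upper} and \ref{theorem:lower} play no part in the proofs of Theorem \ref{theorem:main} and Corollary \ref{cor:LMM}.

\section{Background}\label{section:background}

\subsection{Notation}

A Kleinian group will mean a lattice in $\PSL(2,\bfC)$, and a Fuchsian group will mean a $\PSL(2,\bfC)$--conjugate of a lattice in $\PSL(2,\bfR)$. As in \cite{LMM}, $\TGA(\bfH^3/\Gamma)$ is the set of coareas of Fuchsian subgroups of $\Gamma$; other conventions are treated in \S\ref{section:final}. We write $\Gamma^{(2)}$ for the subgroup generated by squares. Its traces generate the \emph{invariant trace field} of $\Gamma$. For a Kleinian group this is a number field that depends only on the commensurability class \cite[Thms 3.1.2, 3.3.4]{MR}.

We use the Klein model, in which $\bfH^3$ is the open unit ball of $\bfR^3$ and planes are Euclidean planes. Two hyperbolic half-spaces $\{x\cdot a\leq b\}$ and $\{x\cdot a'\leq b'\}$ form a dihedral angle $\alpha\in(0,\pi)$ in $\bfH^3$ exactly when
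\begin{equation}\label{equation:angle}
\cos\alpha=\frac{bb'-a\cdot a'}{\sqrt{(\abs{a}^2-b^2)(\abs{a'}^2-b'^2)}}.
\end{equation}

\subsection{Coxeter polyhedra}\label{subsection:coxeter}

By a \emph{Coxeter polyhedron} we mean a compact convex polyhedron $P\subset\bfH^3$ whose dihedral angles have the form $\pi/m$ with $m\geq 2$ an integer. By Poincar\'e's theorem (see \cite{Vinberg}), the reflections in its faces generate a discrete group with fundamental domain $P$. Let $\Gamma_P$ be the orientation preserving subgroup. Then $M_P=\bfH^3/\Gamma_P$ is closed and has volume $2\vol(P)$.

Call a face $Q$ of $P$ \emph{orthogonal} if it meets every adjacent face at a right angle. The angle of $Q$ at a vertex then equals the dihedral angle along the edge that leaves $Q$ there. We use such faces in two ways.

\begin{enumerate}
\item[(a)] The reflections in the faces adjacent to $Q$ preserve each side of the plane of $Q$, and act on that plane as the reflection group of $Q$. Their even products form a Fuchsian subgroup of $\Gamma_P$, so $2\area(Q)\in\TGA(M_P)$.
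\item[(b)] Two Coxeter polyhedra glued along isometric orthogonal faces form a Coxeter polyhedron. Indeed, the adjacent faces merge in coplanar pairs, and the edges leaving the common face merge in pairs with equal dihedral angles. An orthogonal face disjoint from the common face remains an orthogonal face of the union.
\end{enumerate}

\subsection{Truncated prisms}

For a list $\bfm=(m_1,\dots,m_r)$ of integers $m_j\geq2$, put
\[ A(\bfm)=2\pi\Big(-2+\sum_{j=1}^r\big(1-\tfrac1{m_j}\big)\Big). \]
A hyperbolic polygon with angles $\pi/m_1,\dots,\pi/m_r$ has area $A(\bfm)/2$.

\begin{lemma}\label{lemma:prism}
If $A(\bfm)>0$ and $n\geq5$, there is a Coxeter polyhedron $P(\bfm,n)$ of volume less than $9r$ with pairwise disjoint orthogonal faces $Q,T_1,\dots,T_r$, where $Q$ has angles $\pi/m_1,\dots,\pi/m_r$ and $T_j$ is a triangle with angles $\pi/m_j,\pi/n,\pi/n$.
\end{lemma}

\begin{proof}
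\emph{The base.} We take the classical polygon with an inscribed circle (cf.\ \cite[\S 7.16]{Beardon}). For $\rho\in[0,1]$ define $\theta_j\in[0,\pi)$ by
\[ \sin(\theta_j/2)=\sqrt{1-\rho^2}\,\cos(\pi/2m_j). \]
The sum of the $\theta_j$ is $\sum(\pi-\pi/m_j)>2\pi$ at $\rho=0$ and vanishes at $\rho=1$. Fix $\rho\in(0,1)$ for which it is $2\pi$. Choose horizontal unit vectors $u_j$, indexed modulo $r$, so that rotation by $\theta_j$ takes $u_j$ to $u_{j+1}$. The inequalities $x\cdot u_j\leq\rho$ define a polygon $Q$ in the horizontal plane through $0$, whose $j$th side contains $\rho u_j$. Let $q_j$ be the vertex between sides $j$ and $j+1$. Since $(\rho^2-\cos\theta_j)/(1-\rho^2)=\cos(\pi/m_j)$, formula \eqref{equation:angle} shows that $q_j\in\bfH^3$ and that the angle there is $\pi/m_j$.

\emph{The prism.} Choose $h\in(0,1)$ with
\[ \frac{\rho h}{\sqrt{(1-\rho^2)(1-h^2)}}=\cos(\pi/n). \]
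The right side is less than $1$, so $\rho^2+h^2<1$. By \eqref{equation:angle}, each side of the Euclidean prism $Q\times[0,h]$ meets the base at angle $\pi/2$ and the top at angle $\pi/n$. The dihedral angles at the top vertex $v_j=(q_j,h)$ have sum $\pi/m_j+2\pi/n<\pi$. They are not the angles of a spherical or Euclidean triangle, so $\abs{v_j}>1$.

\emph{The truncation.} We cut off $v_j$ by its polar plane $x\cdot v_j=1$, which by \eqref{equation:angle} is orthogonal to the three faces through $v_j$. The three edges at $v_j$ contain the points $(q_j,0)$, $(\rho u_j,h)$ and $(\rho u_{j+1},h)$ respectively. If $p$ is one of these points, then $\abs{p}<1$ and $p\perp v_j-p$, so $p\cdot v_j<1<v_j\cdot v_j$. The polar plane therefore crosses the edge at a point $w=p+\lambda(v_j-p)$ with $0<\lambda<1$, and
\[ \abs{w}^2=\abs{p}^2+\lambda^2\abs{v_j-p}^2<\abs{p}^2+\lambda\abs{v_j-p}^2=w\cdot v_j=1. \]
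The three points $w$ span a triangle $T_j\subset\bfH^3$ disjoint from $Q$. The piece cut off is the tetrahedron spanned by $v_j$ and $T_j$. It lies over the open sector between $u_j$ and $u_{j+1}$, so the $r$ pieces are disjoint. What remains has $4r$ vertices, all in $\bfH^3$, and is a Coxeter polyhedron with the required faces.

Its boundary can be divided into $8r-4$ triangles, so it is a union of $8r-4$ tetrahedra. Every hyperbolic tetrahedron has volume less than $1.02$ (see \cite{Milnor}), which gives the volume bound.
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}\label{section:main}

By Gauss--Bonnet, a Fuchsian group of genus $g$ with $c$ cusps and cone orders $m_1,\dots,m_l$ has coarea
\[ 2\pi\Big(2g-2+c+\sum_j\big(1-\tfrac1{m_j}\big)\Big)=A(m_1,\dots,m_l,\underbrace{2,\dots,2}_{4g+2c}). \]
Hence $A_i=A(\bfm_i)$ for some list $\bfm_i$. Each entry contributes at least $\pi$, so the length of $\bfm_i$ is at most $4+A_i/\pi$. Let $\bfm_0$ consist of the first entries of $\bfm_1,\dots,\bfm_s$, followed by $2,2,2,2$. Then $A(\bfm_0)>0$.

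Let $n\geq5$. For $1\leq i\leq s$, the first triangle of $P(\bfm_i,n)$ and the $i$th triangle of $P(\bfm_0,n)$ have the same angles, so they are isometric. Glue the polyhedra along these $s$ pairs of triangles. By \S\ref{subsection:coxeter}(b) the result is a Coxeter polyhedron $P_n$, and the base of each $P(\bfm_i,n)$ is an orthogonal face of $P_n$. By \S\ref{subsection:coxeter}(a) we have $A_1,\dots,A_s\in\TGA(M_{P_n})$. Moreover
\[ \vol(M_{P_n})<18\Big(s+4+\sum_{i=1}^s(4+A_i/\pi)\Big)<V_0. \]

Finally, $P_n$ has a dihedral angle $\pi/n$, so $\Gamma_{P_n}$ contains a rotation through $2\pi/n$. The square of this rotation has trace $\pm2\cos(2\pi/n)$. The invariant trace field of $\Gamma_{P_n}$ therefore has degree at least $\varphi(n)/2$, which tends to infinity with $n$. So the orbifolds $M_{P_n}$ lie in infinitely many commensurability classes. This proves Theorem \ref{theorem:main}, and with it Corollary \ref{cor:LMM}. \qed

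\section{Proof of Theorem \ref{theorem:upper}}\label{section:upper}

In this section and the next we need Borel's formula (\cite{Borel}, \cite[Thm 11.1.3]{MR}). Let $K$ be a number field with one complex place and absolute discriminant $d_K$, and let $\mathcal M$ be a maximal order in a quaternion algebra over $K$ that is ramified at all real places. The elements of reduced norm one in $\mathcal M$ give a Kleinian group $P\mathcal M^1$ with
\begin{equation}\label{equation:borel}
\covol(P\mathcal M^1)=\frac{d_K^{3/2}\zeta_K(2)}{(4\pi^2)^{[K:\bfQ]-1}}\prod_{\frakP}(\N(\frakP)-1),
\end{equation}
where $\frakP$ runs over the finite primes ramified in the algebra.

A Fuchsian group of coarea less than $\pi/3$ is a cocompact triangle group. Solving $1-\frac1a-\frac1b-\frac1c=\frac1{42}$ and $\frac2{21}$ shows that, up to conjugacy, the only groups of coareas $\pi/21$ and $4\pi/21$ are $\Delta_1=\Delta(2,3,7)$ and $\Delta_2=\Delta(2,3,14)$. By Takeuchi \cite{Takeuchi}, they can be positioned so as to contain a common subgroup $\Delta_0=\Delta(3,3,7)$, with indices $8$ and $2$. They are arithmetic with invariant trace field $k=\bfQ(z)$, where $z=2\cos(\pi/7)$, and their invariant quaternion algebra $B$ is ramified only at the two non-identity real places. The cubic field $k$ has narrow class number one. Its prime $\frakp$ above $7$ is generated by $\varpi=2-2\cos(2\pi/7)\approx0.75$, whose other conjugates are approximately $2.45$ and $3.80$.

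The groups $\Delta_0$ and $\Delta_1$ are generated by elements of odd order, so $\Delta_0^{(2)}=\Delta_0$ and $\Delta_1^{(2)}=\Delta_1$. Their lifts to $B^1$ span $\mathcal O_k$--orders $\mathcal E\subset\mathcal R$. Each order has a basis $1,x,y,xy$, with $x,y$ lifts of standard generators, and so has reduced discriminant $(\tr[x,y]-2)$. For $\mathcal R$ this trace expression is the unit $z^2-3$. For $\mathcal E$ it is $(z-1)(z+2)$, which has norm $\pm7$. Thus $\mathcal R$ is maximal and $\mathcal E$ is an Eichler order of level $\frakp$.

The group $\Delta_2$ is generated by $\Delta_0$ and a rotation through $\pi/7$, represented by an element $\delta\in B^\times$ that normalizes $\mathcal E$. Since $\tr(\delta)^2/\nrd(\delta)=z+2$ generates $\frakp$, the reduced norm of $\delta$ has odd valuation at $\frakp$. Hence $\delta$ exchanges the two maximal orders of $B_\frakp$ that contain $\mathcal E_\frakp$.

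Let $K\subset\bfC$ be a non-real quadratic extension of $k$ with exactly one complex place. The algebra $B_K=B\otimes_kK$ is ramified exactly at the real places of $K$, and $\mathcal M=\mathcal R\otimes_{\mathcal O_k}\mathcal O_K$ is a maximal order in it. Let $\Gamma_K$ be the normalizer of $\mathcal M$ in $B_K^\times/K^\times$. This is an arithmetic Kleinian group containing $\Delta_1$. Locally, the normalizer of a maximal order of $B_K$ consists of scalars times units. So the reduced norm of a normalizing element has even valuation at every prime, and a normalizing element of norm one lies in the order.

\begin{lemma}\label{lemma:first}
Every arithmetic Kleinian group $\Gamma$ containing $\Delta_1$ lies in some $\Gamma_K$.
\end{lemma}

\begin{proof}
By \cite[Cor 9.5.3]{MR}, the invariant trace field of $\Gamma$ is a field $K$ as above and its invariant quaternion algebra is $B_K$. By arithmeticity, the lifts of $\Gamma^{(2)}$ span an $\mathcal O_K$--order of $B_K$. This order is normalized by $\Gamma$. It contains $\mathcal M$, and so equals $\mathcal M$.
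\end{proof}

\begin{lemma}\label{lemma:second}
The group $\Gamma_K$ contains a conjugate of $\Delta_2$ if and only if $\frakp\mathcal O_K=\frakP^2$ for a prime $\frakP$ whose class in the narrow class group of $K$ is a square.
\end{lemma}

\begin{proof}
Suppose $g\Delta_2g^{-1}\subset\Gamma_K$ with $g\in\GL(2,\bfC)$. Then $g\Delta_0g^{-1}\subset\Gamma_K^{(2)}\subset PB_K^1$. The lifts of $\Delta_0$ span $B_K$, so $g$ normalizes $B_K$, and by Skolem--Noether we may take $g\in B_K^\times$. The question is therefore whether $\Delta_2$ normalizes a $B_K^\times$--conjugate of $\mathcal M$.

A maximal order is normalized by $\Delta_2$ exactly when it contains $\mathcal E$ and is normalized by $\delta$. Away from $\frakp$ this says that it agrees with $\mathcal M$. At a prime $\frakP$ above $\frakp$ with ramification index $e$, the local maximal orders containing $\mathcal E$ form a path of length $e$ in the Bruhat--Tits tree. One end is $\mathcal M_\frakP$, and $\delta$ reverses the path. So no maximal order is normalized by $\Delta_2$ if $e=1$. If $e=2$ there is exactly one, and its distance ideal from $\mathcal M$ is $\frakP$. By Eichler's theorem \cite[\S 6.7]{MR}, two maximal orders of $B_K$ are conjugate exactly when their distance ideal is a square in the narrow class group.
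\end{proof}

To prove the first assertion of Theorem \ref{theorem:upper}, let $\alpha$ be a root of $X^2-2\varpi X+\varpi$ and put $K=k(\alpha)$. The discriminant $4\varpi(\varpi-1)$ is negative only at the identity place of $k$, and both roots are positive at the other two places. The polynomial is Eisenstein at $\frakp$, so $\frakp\mathcal O_K=\frakP^2$, and $\frakP=(\alpha)$ is trivial in the narrow class group. By Lemma \ref{lemma:second} we may take $M=\bfH^3/\Gamma_K$.

We turn to the upper bound. By Lemma \ref{lemma:first} it suffices to count the fields $K$ that satisfy the condition of Lemma \ref{lemma:second} and have $\covol(\Gamma_K)<V$. For such a field, $\frakP\mathfrak a^2=(\alpha)$ for some fractional ideal $\mathfrak a$ and some $\alpha$ that is positive at all real places. Then $\N_{K/k}(\alpha)$ is a totally positive generator of $\frakp\N_{K/k}(\mathfrak a)^2$, so it is $\varpi$ times a square. Hence $\varpi$ is a norm from $K$, and so $\varpi$ is a square modulo every prime $\frakq\nmid14$ that ramifies in $K/k$. In other words, all these primes lie in
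\[ \mathcal S=\{\frakq\nmid14:\frakq\text{ splits in }k(\sqrt\varpi)\}. \]
Let $\frakt$ be their product and $\omega$ their number. Two primes of $k$ divide $14$ and there are eight units modulo squares, so each $\frakt$ comes from at most $32$ fields.

The reduced norm embeds $\Gamma_K/P\mathcal M^1$ in the group $E_K$ of classes in $K^\times/K^{\times2}$ with even valuation at every prime. The norm $\N_{K/k}$ maps $E_K$ to the analogous group $E_k$, which has order $8$. By Hilbert's Theorem 90, each class in the kernel is represented by an element of $k^\times$, and this element has even valuation at every prime unramified in $K/k$. Thus $\abs{E_K}\leq 8\cdot8\cdot2^{\omega+2}$. As $d_K\geq\N(\frakt)$, formula \eqref{equation:borel} gives
\[ \covol(\Gamma_K)\gg f(\frakt)^{3/2},\qquad\text{where}\quad f(\frakt)=\prod_{\frakq\mid\frakt}2^{-2/3}\N(\frakq). \]

It remains to estimate the set $\mathcal T$ of square-free products $\frakt$ of primes of $\mathcal S$ with $f(\frakt)\leq X$, where $X$ is a constant multiple of $V^{2/3}$. We use a standard device (cf.\ \cite[Ch 0]{HT}). The prime ideal theorem for $k$ and Mertens' estimate for $k(\sqrt\varpi)$ give
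\[ \sum_{\N(\frakq)\leq Y}\log\N(\frakq)\ll Y,\qquad \sum_{\frakq\in\mathcal S,\ \N(\frakq)\leq Y}\frac1{\N(\frakq)}=\frac12\log\log Y+O(1). \]
Sum the inequality $\log X\leq X/f(\frakt)+\sum_{\frakq\mid\frakt}\log f(\frakq)$ over $\mathcal T$, and in the double sum replace $\frakt$ by $\frakt\frakq$. We obtain
\[ \abs{\mathcal T}\log X\leq\sum_{\frakt\in\mathcal T}\Big(\frac X{f(\frakt)}+\sum_{\substack{\frakq\in\mathcal S\\ f(\frakq)\leq X/f(\frakt)}}\log f(\frakq)\Big)\ll X\sum_{\frakt\in\mathcal T}\frac1{f(\frakt)}\leq X\prod_{\substack{\frakq\in\mathcal S\\ f(\frakq)\leq X}}\Big(1+\frac{2^{2/3}}{\N(\frakq)}\Big)\ll X(\log X)^{2^{-1/3}}. \]
Since $\Far(V)\leq32\abs{\mathcal T}$ and $2^{-1/3}<4/5$, the theorem follows. \qed

\begin{rmk}\label{rmk:gap}
According to \cite[Prop 2.15]{LMM}, the given areas can be realized over every quadratic extension of $k$ with suitable behavior at finitely many places. For the areas $\pi/21$ and $4\pi/21$ this fails as soon as the extension ramifies at a prime $\frakq\nmid14$ outside $\mathcal S$. The proof given there matches the groups at each prime, but maximal orders that are conjugate at each prime need not be conjugate globally. The same phenomenon underlies the selectivity theorem of Chinburg--Friedman \cite{CF}. For earlier work on triangle subgroups of arithmetic Kleinian groups, see Maclachlan \cite{Maclachlan}.
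\end{rmk}

\section{Proof of Theorem \ref{theorem:lower}}\label{section:lower}

We keep the idea from \cite{LMM} of varying a quadratic extension while fixing it at finitely many primes, but we allow only one new ramified prime. In this section $k\subset\bfR$ is any totally real number field, with finite adele ring $\bfA_f$. A superscript $+$ denotes the elements that lie in the identity component at the identity place.

\begin{lemma}\label{lemma:shimura}
Let $G$ be the special orthogonal group of a ternary form over $k$ that is indefinite at the identity place only, and let $U\subset G(\bfA_f)$ be a compact open subgroup. The Fuchsian groups $\Delta(h)=G(k)^+\cap hUh^{-1}$, for $h\in G(\bfA_f)$, all have the same signature.
\end{lemma}

\begin{proof}
This is a known consequence of Shimura's theory of canonical models (see \cite[\S 1]{Carayol}, \cite[\S\S 12--14]{Milne}). The group $G$ is the projective unit group of a quaternion algebra, and the quotients $\bfH^2/\Delta(h)$ are the components of the Shimura curve $X_U$. The curves $X_U$ and the maps $X_{U'}\to X_U$ for $U'\subset U$ are defined over $k$, and the absolute Galois group of $k$ permutes the components of $X_U$ transitively. For small $U'$, the cone orders of $X_U$ are the ramification indices of $X_{U'}\to X_U$. Galois conjugation preserves these, as well as the genus and the number of cusps.
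\end{proof}

Write $M=\bfH^3/\Gamma$ and let $\Delta_i<\Gamma$ be Fuchsian of coarea $A_i$. By \cite[\S 10.2]{MR}, an arithmetic Kleinian group with a Fuchsian subgroup comes from a quadratic form. That is, there is a quadratic space $(W,q)$ over a totally real field $k$, of signature $(3,1)$ at the identity place and definite at the others, such that $\Gamma\subset\SO(q)(\bfR)^+$ is commensurable with
\[ \Gamma(L,q)=\{g\in\SO(q)(k)^+:gL=L\} \]
for every $\mathcal O_k$--lattice $L$ on $W$. Each $\Delta_i$ fixes a vector $v_i$ with $a_i=q(v_i)>0$. Its line is the fixed space of a finite index subgroup consisting of $k$--rational maps, so we may take $v_i\in W$. Put $G_i=\SO(v_i^\perp)$, acting trivially on $v_i$. As $G_i$ is adjoint, its arithmetic subgroups consist of rational points, so $\Delta_i\subset G_i(k)^+$ (cf.\ \cite[Thm 8.4.4]{MR}). Summing the finitely many translates of a lattice under $\Gamma\cap\SO(q)(k)$ and rescaling, we find a lattice $L$ that is preserved by every $\Delta_i$ and has $q(L)\subset\mathcal O_k$.

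Choose a finite set $S$ of primes, including the dyadic ones, outside which $L_\frakp$ is unimodular, $v_i\in L_\frakp$, and $a_i$ is a unit for all $i$. Let $\mathfrak m$ be a high power of $\prod_{\frakp\in S}\frakp$, and let $t\equiv1\pmod{\mathfrak m}$ be a totally positive generator of a prime ideal. Define forms $q_{i,t}$ on $W$ by
\[ q_{i,t}(w+xv_i)=q(w)+ta_ix^2\qquad(w\in v_i^\perp,\ x\in k). \]
The form $q_{i,t}$ is $G_i$--invariant and has the same signatures as $q$. We will show that the groups $\Gamma_t=\Gamma(L,q_{1,t})$ give the required classes.

\emph{The genus of $(L,q_{i,t})$ is independent of $i$.} For $\frakp\in S$, the element $t$ has a square root in $k_\frakp$ close to $1$. Once $\mathfrak m$ is sufficiently divisible, the map $w+xv_i\mapsto w+\sqrt t\,xv_i$ preserves $L_\frakp$, and it identifies $(L_\frakp,q_{i,t})$ with $(L_\frakp,q)$. Non-dyadic unimodular lattices are classified by rank and determinant \cite[\S 92]{OM}. So for $\frakp\notin S$, with $d_\frakp=\det(L_\frakp,q)$, we have
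\begin{equation}\label{equation:local}
(L_\frakp,q_{i,t})\cong\langle1,\,1,\,d_\frakp a_i,\,ta_i\rangle.
\end{equation}
If $\frakp\neq(t)$, this is unimodular of determinant $td_\frakp$, and so does not depend on $i$. The Hilbert symbol $(a_i,t)$ is trivial at every place other than $(t)$. By reciprocity $a_i$ is a square at $(t)$, so \eqref{equation:local} does not depend on $i$ there either.

\emph{The areas.} Fix $i$. By Hasse--Minkowski and the previous step, $(L,q_{1,t})\cong(gL,q_{i,t})$ for an adelic isometry $g$ of $q_{i,t}$ that is trivial at almost all primes. We may take $g$ to have determinant one, since every local lattice admits a reflection. At a finite prime the spinor norm of a ternary space is onto \cite[\S 91]{OM}, so some $h\in G_i(\bfA_f)$ has the same spinor norms as $g$. Then $gL$ and $hL$ lie in one spinor genus. An indefinite spinor genus of rank at least three is a single class \cite[104:5]{OM}, so $(L,q_{1,t})\cong(hL,q_{i,t})$.

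Apply Lemma \ref{lemma:shimura} with $U$ the stabilizer of $L$ in $G_i(\bfA_f)$. We have just shown that $\Gamma_t$ contains a conjugate of $\Delta(h)$. This group has the same signature as $\Delta(1)$, which contains $\Delta_i$. It therefore has a subgroup of coarea $A_i$, and $A_i\in\TGA(\bfH^3/\Gamma_t)$.

\emph{The volume.} The even Clifford algebra of $q_{1,t}$ is a quaternion algebra over $K_t=k(\sqrt{t\det q})$, and its group of norm one elements is the spin group. The even Clifford algebra $\mathcal C$ of $(L,q_{1,t})$ is an $\mathcal O_k$--order in it, and $P\mathcal C^1\subset\Gamma_t$. For $\frakp\notin S$, \eqref{equation:local} shows that $\mathcal C_\frakp$ is the maximal order $\M(2,\mathcal O_{k_\frakp}[\sqrt{td_\frakp}])$. For $\frakp\in S$, the isomorphism class of $\mathcal C_\frakp$ does not depend on $t$. So the algebra is split at all finite primes not above $S$, and $\mathcal C$ has bounded index in a maximal order $\mathcal M$. Consequently $[\mathcal M^1:\mathcal C^1]$ is bounded, and \eqref{equation:borel} gives
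\[ \covol(\Gamma_t)\ll d_{K_t}^{3/2}\ll\N(t)^{3/2}. \]

By the prime ideal theorem for narrow ray classes, there are $\gg X/\log X$ admissible primes $(t)$ of norm at most $X$. The invariant trace field of $\Gamma_t$ is $K_t$. Its maximal totally real subfield is $k$, and $(t)$ is the only prime outside $S$ that ramifies in $K_t/k$. So each commensurability class arises from at most $[k:\bfQ]$ primes. Taking $X$ to be a small multiple of $V^{2/3}$ gives $\Far(V)\gg V^{2/3}/\log V$. The function $\Far$ depends only on $\{A_1,\dots,A_s\}$, so the constant may be chosen to depend only on this set. \qed

\section{Final Remarks}\label{section:final}

Theorem \ref{theorem:main} is insensitive to the exact definition of a totally geodesic surface. In \S\ref{subsection:coxeter}(a), the copies of $P$ that rest on one side of the plane of $Q$ form a single orbit of the group generated by the reflections adjacent to $Q$. The Fuchsian subgroup found there is therefore maximal among Fuchsian subgroups of $\Gamma_P$, and the theorem remains true if only primitive surfaces are admitted. If non-orientable $2$--orbifolds are admitted, their areas are halves of Fuchsian coareas, and these are realized by the faces $Q$ themselves.

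Torsion is essential in Theorem \ref{theorem:upper}. If $M$ is a manifold, each $A_i$ is an integer multiple of $2\pi$, and so is the coarea of a subgroup of the free group $\Gamma(2)<\PSL(2,\bfZ)$. Every Bianchi group contains these subgroups, and \eqref{equation:borel} gives $\Far(V)\gg V^{2/3}$ with an absolute constant. For orbifolds, Theorems \ref{theorem:upper} and \ref{theorem:lower} leave the power of the logarithm open.

\medskip
\noindent\textbf{Question 1.} Let $M$ be arithmetic and let $A_1,\dots,A_s\in\TGA(M)$. Does $\Far(V)$ have order of magnitude $V^{2/3}(\log V)^{\beta}$ for some $\beta$? If so, how is $\beta$ determined by the areas?

\end{document}
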